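\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}

\title{A short proof of the F\"uredi--Kostochka--Luo theorem\\ on 2-connected hypergraphs with no long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Kostochka and Luo bounded the number of edges of an $n$-vertex 2-connected Sperner hypergraph that has edges of size at most $r$ and no Berge cycle of length at least $k$, for all $n\ge k\ge r\ge 3$. We give a short proof of their theorem. The induction runs over all Sperner subfamilies of all 2-connected hypergraphs, and it needs only two operations: shrinking an edge, and gluing vertices from different end-blocks. Apart from elementary facts on connectivity, the tools are Hall's theorem, the LYM inequality and a lemma of Kopylov on paths in graphs.
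\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

Hypergraphs in this paper are finite and may have repeated edges. An \emph{$r^-$-graph} is a hypergraph whose edges have size at most $r$. A family of sets is \emph{Sperner} if none of its members is a subset of another; this excludes repeated members.

A \emph{Berge cycle} of length $\ell$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$ for all $i$ (indices modulo $\ell$). We write $c(\cH)$ for the greatest length of a Berge cycle in $\cH$. For a graph this is the usual circumference.

The \emph{incidence bigraph} $I(\cH)$ has parts $V(\cH)$ and $E(\cH)$, and joins each edge to the vertices it contains. To keep the two levels apart, we call the vertices of $I(\cH)$ \emph{nodes}. Berge cycles of length $\ell$ correspond to cycles of length $2\ell$ in $I(\cH)$. We call $\cH$ \emph{2-connected} if $I(\cH)$ is 2-connected. In that case every edge of $\cH$ has at least two vertices. The \emph{2-shadow} $\partial_2\cH$ is the graph on $V(\cH)$ in which two vertices are adjacent when some edge of $\cH$ contains both.

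\subsection{Graphs without long cycles}

Erd\H{o}s and Gallai~\cite{EG} proved that an $n$-vertex graph with circumference less than $k$ has at most $(k-1)(n-1)/2$ edges. Kopylov found the exact bound for 2-connected graphs.

\begin{thm}[Kopylov~\cite{Kop}]\label{thm:kop}
Let $n\ge k\ge5$ and $t=\lfloor (k-1)/2\rfloor$. Every $n$-vertex 2-connected graph $G$ with $c(G)<k$ satisfies
\[
e(G)\le\max_{a\in\{2,t\}}\left\{\binom{k-a}{2}+(n-k+a)a\right\}.
\]
\end{thm}

Luo~\cite{Luo} used Kopylov's method to bound the number of cliques of a given size in such graphs.

\subsection{Hypergraphs without long Berge cycles}

Uniform hypergraph versions of the Erd\H{o}s--Gallai theorems were proved by Gy\H{o}ri, Katona and Lemons~\cite{GKL} for paths and by F\"uredi, Kostochka and Luo~\cite{FKL1} for cycles. In~\cite{FKL}, F\"uredi, Kostochka and Luo extended Theorem~\ref{thm:kop} to Sperner $r^-$-graphs; see Theorem~\ref{thm:main} below. Their result gives the exact bound for 2-connected $r$-uniform hypergraphs when $k\ge4r$ and $n$ is large.

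Recently Zhao, Gerbner and Zhou~\cite{ZGZ} extended this uniform corollary to $k\ge 2r+2$, by means of red-blue graphs, the Kelmans operation and a stability theorem. Their theorem concerns uniform hypergraphs and large $n$, so it does not contain Theorem~\ref{thm:main}. We know of no earlier proof of the full theorem other than the one in~\cite{FKL}.

\section{Results}

For integers $m,r\ge0$, put
\[
s_r(m):=\binom{m}{\min\{r,\lfloor m/2\rfloor\}}=\max_{0\le i\le r}\binom mi,
\qquad
f(n,k,r,a):=s_r(k-a)+(n-k+a)\,s_{r-1}(a).
\]
Our aim is to prove the following theorem. Constructions for the lower bound can be found in~\cite{FKL}.

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL}]\label{thm:main}
Let $n\ge k\ge r\ge3$. Every $n$-vertex 2-connected Sperner $r^-$-graph $\cH$ with $c(\cH)<k$ satisfies
\[
e(\cH)\le\max\{f(n,k,r,2),\ f(n,k,r,\lfloor (k-1)/2\rfloor)\}.
\]
\end{thm}

We derive it from a statement that is better suited to induction. In it, the hypergraph has to be 2-connected but need not be Sperner, while the family being counted has to be Sperner but need not be 2-connected. For fixed $k\ge5$ and $r\ge2$, write
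\[
t:=\lfloor (k-1)/2\rfloor,\qquad M(n):=\max\{f(n,k,r,2),\ f(n,k,r,t)\}.
\]

\begin{thm}\label{thm:sub}
Let $n\ge k\ge5$ and $r\ge2$, and let $\cH$ be an $n$-vertex 2-connected hypergraph with $c(\cH)<k$. If $\cF\subseteq E(\cH)$ is a Sperner family whose members have size at most $r$, then $|\cF|\le M(n)$.
\end{thm}

\section{Proof outline}

We consider a minimal counterexample to Theorem~\ref{thm:sub}. If $I(\cH)-h$ has at least three end-blocks for some edge $h$, we glue together vertices of $h$ taken from different end-blocks. This costs at most two members of $\cF$ per lost vertex, which the bound can afford. Otherwise we try to shrink edges. Since every such attempt must fail, each pair inside an edge $h$ lies in at least $|h|-1$ edges. Hall's theorem then shows that $\partial_2\cH$ has no long cycle, and it remains to count cliques in a graph.

Several ingredients come from~\cite{FKL}: shrinking an edge, gluing all but one of its vertices, the codegree condition above (there called \emph{happiness}) together with its use in Hall's theorem, and the clique bound in Lemma~\ref{lem:cliques}. All of them are proved here. The new points are the formulation of Theorem~\ref{thm:sub} and the use of end-blocks to choose and pay for the gluing.

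In~\cite{FKL}, each reduction must keep one and the same hypergraph both Sperner and 2-connected. This leads to five kinds of reduction, a long case analysis, a theorem on $k$-path connected graphs based on results of Enomoto and P\'osa, and a separate study of reductions that end with fewer than $k$ vertices. In our setting an edge that spoils the Sperner property simply leaves $\cF$ and stays in $\cH$, and these steps are not needed.

Section~\ref{sec:graphs} treats graphs, Section~\ref{sec:glue} describes the gluing, and Section~\ref{sec:proof} completes the proof.

\section{Sperner cliques in graphs}\label{sec:graphs}

The LYM inequality~\cite{Lub} states that $\sum_{F\in\cF}\binom{m}{|F|}^{-1}\le1$ for every Sperner family $\cF$ on an $m$-element set. Hence
\begin{equation}\label{eq:lym}
\text{\em a Sperner family of sets of size at most $r$ on $m$ points has at most $s_r(m)$ members.}
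\end{equation}
We also quote the following standard lemma (see also~\cite[Lemma 1]{NP}).

\begin{lemma}[Kopylov~\cite{Kop}]\label{lem:path}
Let $P$ be a path with ends $x,y$ in a 2-connected graph $G$, and let $d_P(v)$ be the number of neighbors of $v$ on $P$. Then $c(G)\ge\min\{|V(P)|,\ d_P(x)+d_P(y)\}$.
\end{lemma}

The next lemma is Kopylov's disintegration argument~\cite{Kop}. We include its proof for completeness.

\begin{lemma}\label{lem:dis}
Let $n\ge k\ge5$, and let $G$ be an $n$-vertex 2-connected graph with $c(G)<k$. For some $a$ with $2\le a\le t$, one can reduce $G$ to $k-a$ vertices by repeatedly deleting a vertex of current degree at most $a$.
\end{lemma}

\begin{proof}
We may add edges as long as $c(G)<k$. So assume that any two nonadjacent vertices are joined by a path with at least $k$ vertices. Then for nonempty $X,Y\subseteq V(G)$,
\begin{equation}\label{eq:join}
\text{\em if $\delta(G[X])+\delta(G[Y])\ge k$, then each $x\in X$ is adjacent to each $y\in Y-x$.}
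\end{equation}
Otherwise a longest path $P$ that starts in $X$ and ends in $Y$ has at least $k$ vertices. It contains all neighbors in $X$ of its first vertex and all neighbors in $Y$ of its last vertex, so Lemma~\ref{lem:path} gives $c(G)\ge k$.

Let $U_a$ be the set that remains when vertices of degree at most $a$ are deleted for as long as possible. It is the largest set in which every vertex has more than $a$ neighbors. It suffices to find $a$ with $2\le a\le t$ and $|U_a|\le k-a$. If $U_t=\emptyset$, take $a=t$.

Otherwise $q:=|U_t|\ge t+2$. Since $2(t+1)\ge k$, the set $U_t$ is a clique by~\eqref{eq:join}, so $q<k\le n$. A vertex outside $U_t$ has two paths to $U_t$ that share only their first vertex. These yield a cycle of length at least $q+1$, so $q\le k-2$. Thus $a:=k-q$ satisfies $2\le a\le t$, and $U_a\supseteq U_t$. We have $\delta(G[U_t])+\delta(G[U_a])\ge(q-1)+(a+1)=k$. By~\eqref{eq:join}, a vertex of $U_a\setminus U_t$ would be adjacent to all of $U_t$, contrary to the maximality of $U_t$. Hence $|U_a|=q=k-a$.
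\end{proof}

\begin{lemma}[{\cite[Section 4]{FKL}}]\label{lem:cliques}
Let $G$ be as in Lemma~\ref{lem:dis}, and let $r\ge2$. A Sperner family of cliques of $G$, each of size at most $r$, has at most $M(n)$ members.
\end{lemma}

\begin{proof}
Delete $n-k+a$ vertices as in Lemma~\ref{lem:dis}. Apply~\eqref{eq:lym} to the current neighborhood of each deleted vertex: the deletion destroys at most $s_{r-1}(a)$ members. At most $s_r(k-a)$ members survive. So the family has at most $f(n,k,r,a)$ members.

Each sequence $m\mapsto\binom mi$ is nondecreasing and convex, and hence so are the maxima $s_r$ and $s_{r-1}$. Multiplying $s_{r-1}(a)$ by the nonnegative increasing linear factor $n-k+a$ preserves convexity. Thus $f(n,k,r,a)$ is convex in $a$, and it is at most $M(n)$ for $2\le a\le t$.
\end{proof}

\section{Gluing end-blocks}\label{sec:glue}

In this section $\cH$ is a 2-connected hypergraph and $h$ is an edge such that the connected graph $J:=I(\cH)-h$ has a cut node. Let $B_1,\dots,B_m$ be the \emph{end-blocks} of $J$, that is, the leaves of its block tree. Then $m\ge2$, and each $B_i$ contains exactly one cut node $z_i$ of $J$. The node $z_i$ may be a vertex or an edge of $\cH$. We call the other nodes of $B_i$ \emph{inner}. We use three standard facts about block trees.
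\begin{itemize}
\item[(E1)] An inner node of $B_i$ lies in no other block, and all its neighbors in $J$ lie in $B_i$.
\item[(E2)] If $z$ is a cut node of $J$, then each component of $J-z$ contains some $B_i-z_i$.
\item[(E3)] Deleting at most one inner node from each end-block leaves $J$ connected.
\end{itemize}
Since $z_i$ is not a cut node of $I(\cH)$, the edge $h$ contains an inner vertex of $B_i$. Choose any such vertex $x_i$ for each $i$.

Let $\cH^*$ be obtained from $\cH$ by deleting $h$, gluing $x_1,\dots,x_{m-1}$ into one vertex $x$, and adding the edge $h^*=\{x,x_m\}$. Edges that become equal are kept as separate copies. For $m=2$, this operation just shrinks $h$ to $\{x_1,x_2\}$.

\begin{lemma}\label{lem:glue}
The hypergraph $\cH^*$ is 2-connected, and $c(\cH^*)\le c(\cH)$.
\end{lemma}

\begin{proof}
The graph $I(\cH^*)$ arises from $J$ by identifying $x_1,\dots,x_{m-1}$ and adding the path $x\,h^*x_m$. It is connected, and it stays connected when we delete $h^*$ or, by (E3), when we delete $x$. Let $y$ be any other node. Every component of $J-y$ contains some $x_i$: this is (E2) if $y$ is a cut node of $J$, and is trivial otherwise. So every node of $I(\cH^*)-y$ is connected to $h^*$. Hence $\cH^*$ is 2-connected.

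A cycle of $I(\cH^*)$ through $h^*$ comes from an $x_i,x_m$-path in $J$, and $h$ closes this path to a cycle of the same length in $I(\cH)$. A cycle avoiding $h^*$ comes either from a cycle of $J$ of the same length, or from an $x_i,x_l$-path in $J$ with $i\ne l$, which $h$ closes to a longer cycle.
\end{proof}

\begin{lemma}\label{lem:sperner}
Let $\cF\subseteq E(\cH)$ be Sperner, and let $1\le j\le m$. There is $\cF'\subseteq\cF-h$ with $|\cF'|\ge|\cF|-j-1$ such that
\begin{itemize}
\item[\rm(a)] if $e\in\cF'$ contains an inner vertex of $B_i$ with $i\le j$, then $e\subseteq V(B_i)$;
\item[\rm(b)] the members of $\cF'$ remain distinct and form a Sperner family when $x_1,\dots,x_j$ are glued into one vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Form $\cF'$ by discarding the following edges, whenever they belong to $\cF$: the edge $h$ and, for each $i\le j$, the edge $z_i$ if $z_i$ is an edge, or the edge $\{x_i,z_i\}$ if $z_i$ is a vertex. At most $j+1$ members are discarded.

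An edge $e$ as in (a) is a node of $B_i$ by (E1). It is not $z_i$, so it is inner, and (E1) gives $e\subseteq V(B_i)$.

For (b), suppose that $e,e'\in\cF'$ are distinct and that the gluing makes $e$ a subset of $e'$. Since $e\not\subseteq e'$, there are distinct $i,l\le j$ with $x_i\in e$ and $x_l\in e'$. By (a), $e\subseteq V(B_i)$. As $|e|\ge2$ and $e\ne\{x_i,z_i\}$, the edge $e$ contains an inner vertex $y\ne x_i$ of $B_i$. This vertex is not glued, so $y\in e'$. Now (a) gives $e'\subseteq V(B_i)$, which contradicts $x_l\in e'$.
\end{proof}

\section{Proof of Theorems~\ref{thm:sub} and~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Fix $k$ and $r$. Choose a counterexample $(\cH,\cF)$ with $n\ge k$ minimum and, subject to this, with $\sum_{e\in E(\cH)}|e|$ minimum. Since $s_{r-1}(t)\ge s_{r-1}(2)=2$,
\begin{equation}\label{eq:slope}
M(n')+2(n-n')\le M(n)\qquad\text{for }k\le n'\le n.
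\end{equation}

\begin{claim}\label{cl:two}
For every edge $h$, the graph $I(\cH)-h$ has at most two end-blocks.
\end{claim}

\begin{proof}
Suppose it has $m\ge3$ end-blocks, and use the notation of Section~\ref{sec:glue}. The hypergraph $\cH^*$ has $n':=n-m+2<n$ vertices.

\smallskip
\noindent\textbf{Case 1:} $n'\ge k$. Apply Lemma~\ref{lem:sperner} with $j=m-1$. Let $\cF^*\subseteq E(\cH^*)$ consist of $h^*$ and the images of the members of $\cF'$. By (a), no image contains $h^*$. No image is a proper subset of $h^*$ either, because $\cH^*$ is 2-connected. So by (b), $\cF^*$ is Sperner and $|\cF^*|\ge|\cF|-(m-1)$. Lemma~\ref{lem:glue}, the minimality of $n$ and~\eqref{eq:slope} give the contradiction
\[
|\cF|\le M(n')+m-1\le M(n')+2(m-2)\le M(n).
\]

\noindent\textbf{Case 2:} $n'<k$. Then $j:=n-k+3$ satisfies $3\le j\le m$, and gluing $x_1,\dots,x_j$ leaves exactly $k-2$ vertices. Lemma~\ref{lem:sperner} and~\eqref{eq:lym} give the contradiction
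\[
|\cF|\le s_r(k-2)+j+1\le s_r(k-2)+2(j-1)=f(n,k,r,2).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:shrink}
Let $h$ be an edge with $|h|\ge3$. Then $h\in\cF$, and for each $v\in h$ some $h_v\in\cF-h$ contains $h-v$.
\end{claim}

\begin{proof}
Replacing $h$ by a proper subset $g$ does not increase $c(\cH)$, and it decreases $\sum|e|$. Therefore
\begin{equation}\label{eq:shrink}
\text{\em if this replacement keeps $\cH$ 2-connected, then $h\in\cF$ and $g$ lies in a member of $\cF-h$.}
\end{equation}
Indeed, otherwise we obtain a smaller counterexample, with the family $\cF$ if $h\notin\cF$ and with the family $\cF-h+g$ if $h\in\cF$.

Suppose that $J=I(\cH)-h$ has a cut node. By Claim~\ref{cl:two}, it has exactly two end-blocks $B_1,B_2$. Take any inner vertices $x_1$ of $B_1$ and $x_2$ of $B_2$ that lie in $h$. By Lemma~\ref{lem:glue} and~\eqref{eq:shrink}, $h\in\cF$ and some $e\in\cF-h$ contains $x_1$ and $x_2$. By (E1), the node $e$ lies in both end-blocks, so $e=z_1=z_2$. The block tree of $J$ is a path, so $J=B_1\cup B_2$, and every vertex of $h$ is an inner vertex of $B_1$ or $B_2$. The edge $e=z_1$ does not depend on the choice of $x_1$ and $x_2$. Hence $h\subseteq e$, which is impossible since $\cF$ is Sperner.

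Thus $J$ is 2-connected. As $|h-v|\ge2$, replacing $h$ by $h-v$ keeps $\cH$ 2-connected, and~\eqref{eq:shrink} proves the claim.
\end{proof}

Since $\cF$ is Sperner, $v\notin h_v$. So the edges $h_v$, $v\in h$, are distinct. Counting $h$ itself and the edges $h_v$ with $v$ outside a given pair, we see that
\begin{equation}\label{eq:codeg}
\text{\em each pair of vertices of an edge $h$ lies in at least $|h|-1$ edges of $\cH$.}
\end{equation}
This also holds, trivially, when $|h|=2$.

\begin{claim}\label{cl:shadow}
$c(\partial_2\cH)<k$.
\end{claim}

\begin{proof}
Suppose that $C=v_1\dots v_\ell$ is a cycle of $\partial_2\cH$ with $\ell\ge k$. If some edge $h$ contains $V(C)$, then the distinct edges $h_{v_{i+2}}\supseteq\{v_i,v_{i+1}\}$ form a Berge cycle of length $\ell$, a contradiction.

So each edge $h$ contains at most $|h|-1$ of the pairs $v_iv_{i+1}$. Let each of these pairs split a unit of weight equally among the edges of $\cH$ that contain it. By~\eqref{eq:codeg}, each edge receives total weight at most $1$. Hence any $p$ of the pairs send weight to at least $p$ edges. By Hall's theorem there are distinct edges $e_i\supseteq\{v_i,v_{i+1}\}$, $1\le i\le\ell$, and we again have a Berge cycle of length $\ell$.
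\end{proof}

The graph $\partial_2\cH$ is 2-connected, because it is connected and a cut vertex of it would be a cut node of $I(\cH)$. The members of $\cF$ are cliques of $\partial_2\cH$. So Claim~\ref{cl:shadow} and Lemma~\ref{lem:cliques} give $|\cF|\le M(n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge5$, apply Theorem~\ref{thm:sub} with $\cF=E(\cH)$. For $k\in\{3,4\}$ we have $f(n,k,r,2)\ge2n-2$. If $n\ge5$, then Theorem~\ref{thm:sub} with $5$ in place of $k$ gives $e(\cH)\le f(n,5,r,2)=2n-3$. If $n\in\{3,4\}$, then~\eqref{eq:lym} gives $e(\cH)\le\binom{n}{\lfloor n/2\rfloor}\le2n-2$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item Theorem~\ref{thm:sub} assumes no relation between $k$ and $r$, and it places no limit on the sizes or multiplicities of the edges outside $\cF$.

\item For $k\ge4r\ge12$ and $n$ large, $M(n)=\binom{k-t}{r}+(n-k+t)\binom{t}{r-1}$, so the bound of~\cite{FKL} for 2-connected $r$-uniform hypergraphs follows at once. Shrinking and gluing destroy uniformity, so the argument as it stands does not yield the range $2r+2\le k<4r$ of~\cite{ZGZ} in general.
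\end{enumerate}

\end{document}
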